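\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\title[Flat sums and simple Lebesgue spectrum]
{On flat sums and flows with simple Lebesgue spectrum: a proof by Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A trigonometric sum $P(t)=q^{-1/2}\sum_{y=0}^{q-1}\exp(2\pi i\,t\omega(y))$ is \emph{flat} on a segment if $|P|$ is close to $1$ there in the mean. Prikhod'ko (2010) stated that certain sums whose frequencies form a geometric progression are flat, and that the corresponding rank one flows have Lebesgue spectrum. We give a short self-contained proof of both statements under the original hypotheses. On suitable short intervals, Parseval's identity compares the sum of $q$ terms with a sum of one term, whose modulus is identically $1$.
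\end{abstract}

\maketitle

\section{Introduction}

Banach's problem for flows asks for a probability preserving action of $\R$ with simple Lebesgue spectrum. Prikhod'ko \cite{P1} proposed a solution in the class of rank one flows, where the problem becomes one about flat trigonometric sums. The construction and the theorems below are his. Our contribution is a simpler proof, in which the only asymptotic calculation is that of one Fresnel-type integral.

We write $\ee(x)=\exp(2\pi i x)$, and $\|x\|_\Z$ for the distance from $x$ to $\Z$.

\subsection{Spectral invariants of flows}

Let $T^r$ be a measure preserving flow on a probability space $(X,\mu)$. The \emph{spectral measure} of $f\in L^2(X)$ is determined by
\[
 \langle f\circ T^r,f\rangle=\int_\R \ee(rt)\,d\sigma_f(t).
\]
Let $L^2_0(X)$ be the orthogonal complement of the constants. The flow has \emph{Lebesgue spectral type} if all $\sigma_f$ with $f\in L^2_0(X)$ are absolutely continuous and one of them is equivalent to Lebesgue measure. Its spectrum is \emph{simple} if the translates of one function span a dense subspace of $L^2_0(X)$.

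For a single transformation, Mathew and Nadkarni \cite{MN} obtained a Lebesgue component of multiplicity two, and the recent preprint \cite{O1} announces a diffeomorphism of the three-torus with simple Lebesgue spectrum.

\subsection{Rank one flows}

\begin{defn}
A \emph{rank one flow} is built from an increasing sequence of towers exhausting $X$. The $n$-th tower is a rectangle of width $\rho_n$ and height $h_n\to\infty$, carrying the area measure, in which points rise at unit speed. It is cut into $q_n$ columns of width $\rho_{n+1}=\rho_n/q_n$, and these are placed in the next tower at disjoint ranges of heights $[p_{n,y},p_{n,y}+h_n)$, $0\le y<q_n$. The total area is finite when $\prod_n h_{n+1}/(q_nh_n)<\infty$, and is then normalized to $1$.
\end{defn}

A \emph{level function of order $n$} is a function $f\in L^2(X)$ that vanishes off the $n$-th tower and equals $f_n(x)$ at height $x$ in it. We extend the \emph{profile} $f_n$ by zero outside $[0,h_n)$. The spaces of level functions increase with $n$, and their union is dense in $L^2(X)$.

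Such a flow is ergodic. Indeed, the orthogonal projection of an invariant function on the $n$-th of these spaces is constant on the $n$-th tower, and the projections converge to the function.

The spectral measures of rank one systems are generalized Riesz products; see Bourgain \cite{B} and Choksi and Nadkarni \cite{CN}, and \cite{P1,P2,A2} for flows. We recall the short proof in Lemma~\ref{riesz}.

\subsection{Flat trigonometric sums}

The study of polynomials of nearly constant modulus goes back to Littlewood \cite{L}. Kahane \cite{K} found uniformly flat polynomials with unimodular coefficients, and examples with coefficients $\pm1$ are announced in \cite{O2}. Rank one flows require equal coefficients, but allow real frequencies. For $m,\eps>0$ and an integer $q\ge1$ put
\begin{equation}\label{P}
 P(t)=\frac1{\sqrt q}\sum_{y=0}^{q-1}\ee\bigl(t\omega(y)\bigr),
 \qquad \omega(y)=\frac{mq}{\eps^2}\,e^{\eps y/q}.
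\end{equation}

\begin{thm}\label{flat}
Fix $0<a<b$ and $\eps,\delta>0$. If $m$ is large enough, then for infinitely many $q$ the function $|P|-1$ has norm less than $\delta$ both in $L^1[a,b]$ and in $L^2[a,b]$.
\end{thm}

\subsection{Exponential staircase flows. The main theorem}

\begin{defn}
Let $P_n$ and $\omega_n$ be given by \eqref{P} with parameters $m_n,\eps_n,q_n$. A rank one flow is an \emph{exponential staircase flow} with these parameters if
\[
 h_n=\frac{m_n}{\eps_n},\qquad p_{n,y}=\omega_n(y)-\omega_n(0),\qquad
 h_{n+1}=\omega_n(q_n)-\omega_n(0).
\]
\end{defn}

The columns do not overlap, because $\omega_n'\ge h_n$ on $[0,q_n]$. Also $h_{n+1}/(q_nh_n)=(e^{\eps_n}-1)/\eps_n\le e^{\eps_n}$, so the measure is finite if $\sum\eps_n<\infty$. This holds under the hypotheses below; see \eqref{used}.

\begin{thm}\label{main}
Let $0<\alpha<1/4$. An exponential staircase flow has Lebesgue spectral type whenever
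\begin{equation}\label{growth}
 h_n^{1+\alpha}\le q_n,\qquad m_n\le h_n^{1/2-\alpha},\qquad
 \sum_n m_n^{-(1/4-\alpha)}<\infty,
\end{equation}
and
\begin{equation}\label{arith}
 \Bigl\|(q_n+1)\frac{k\ln k}{\eps_n}\Bigr\|_\Z\le\eps_n
 \quad\text{for all integers }
 k\in\Bigl[\frac{m_n^{1-\alpha}}{\eps_n},\,
 \frac{m_n^{1+\alpha}}{\eps_n}e^{\eps_n}\Bigr].
\end{equation}
\end{thm}

\begin{cor}\label{exist}
Some ergodic rank one flow on a probability space has simple Lebesgue spectrum.
\end{cor}

The argument of \cite{P1} (for journal accounts see \cite{P3,P4}) assumes that $1/\eps$ is an integer. It applies van der Corput's transformation of exponential sums twice, with a refined remainder due to Liu, and then integrates the pointwise errors.

The passage to the Riesz product is a second difficulty. An example in \cite{P2} shows that factors may tend to $1$ in $L^1$ at a geometric rate while their product tends to a point mass. The convergence criterion given there requires sufficiently fast exponential decay, whereas \eqref{growth} lets $m_n$ grow like a power of $n$. The same paper observes that the factors are nearly independent, and asks how this can be used.

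The results have also been disputed by el Abdalaoui. In \cite{A1} he states a singularity theorem for a class with $\ln q_n=o(m_n)$. In \cite{A2} he reports gaps in the flatness proof and asserts that the sums \eqref{P} are not locally flat. For the specially chosen $q$, Theorem~\ref{flat} contradicts that assertion. We do not examine his arguments here, and we use no result from either side of the dispute.

\medskip
\noindent\emph{Plan of the proof.}
We regard each interval $[\tau,\tau e^{\eps/q}]$ as a circle. The Fourier coefficients of $P$ on this circle are single oscillatory integrals, estimated in Section~2. Condition \eqref{arith} says that in their phases $q$ may be replaced by $-1$. Hence $P$ is close in $L^2$ to a conjugated, reflected and rotated copy of the sum with $q=1$ (Section~3). This gives flatness on \emph{each} short interval. The preceding partial product varies slowly at that scale, so the Riesz product converges (Section~4).

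\section{Stationary phase estimates}

In Sections 2 and 3 we fix $E>0$ and assume $0<\eps\le E$. Implied constants depend only on $E$. We use the textbook first and second derivative tests \cite[Lemmas 4.2 and 4.4]{T}.

\begin{lem}\label{tests}
If $\varphi$ is a real $C^2$ function with $\varphi''>0$ on a segment $I$, then
\[
 \Bigl|\int_I\ee(\varphi(x))\,dx\Bigr|\le
 \min\Bigl\{\frac1{\min_I|\varphi'|},\ \frac4{\sqrt{\min_I\varphi''}}\Bigr\}.
\]
\end{lem}

The next lemma is a special case of the usual stationary phase formula.

\begin{lem}\label{fresnel}
For $A>0$ and $0<u,v\le E$,
\[
 \int_{-u}^{v}\ee\bigl(A(e^w-1-w)\bigr)\,dw
 =\frac{\ee(1/8)}{\sqrt A}+O\Bigl(\frac1{Au}+\frac1{Av}\Bigr).
\]
\end{lem}

\begin{proof}
Write $e^w-1-w=z^2/2$, where $z$ has the sign of $w$. Then $z(w)$ is smooth, $z'>0$ and $z'(0)=1$. So $dw=(1+z\kappa(z))\,dz$ with $\kappa$ smooth, and $|z|\asymp|w|$ for $|w|\le E$.

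The term $1$ gives the Fresnel integral $\int_\R\ee(Az^2/2)\,dz=\ee(1/8)/\sqrt A$ without its two tails. These are $O(1/(Au))$ and $O(1/(Av))$ by Lemma~\ref{tests}. The term $z\kappa(z)$ gives $(2\pi iA)^{-1}\int\kappa(z)\,d\ee(Az^2/2)$. Integrating by parts, this is $O(1/A)$, hence $O(1/(Au))$.
\end{proof}

\section{Sums with an exponential frequency function}

\subsection{The method}

Fix $s>0$ with $\lambda=\eps s\ge1$. For each integer $q\ge1$ define a $1$-periodic function by
\[
 G_q(x)=\frac1{\sqrt q}\sum_{y=0}^{q-1}
 \ee\Bigl(\frac{qs}{\eps}\,e^{\eps(x+y)/q}\Bigr),\qquad 0\le x<1.
\]
Then $|G_1|\equiv1$, and
\begin{equation}\label{GP}
 G_q(x)=P(\tau e^{\eps x/q})\qquad\text{if } s=m\tau/\eps,\quad 0\le x<1.
\end{equation}
Thus a dilation of $t$ is a shift of $y$. This symmetry appears in \cite{P1} as the rigid motion of the stationary points. Here we use it as in the proof of Poisson's formula: the intervals $[y,y+1)$ join up, and the Fourier coefficients of $G_q$ are exactly
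\begin{equation}\label{coef}
 \widehat G_q(k)=\frac1{\sqrt q}\int_0^q
 \ee\Bigl(\frac{qs}{\eps}\,e^{\eps x/q}-kx\Bigr)\,dx,\qquad k\in\Z.
\end{equation}

\subsection{Comparison with the sum of one term}

Put $\theta=(1+\ln s)/\eps$ and $\Omega(k)=(k\ln k)/\eps$. Let
\[
 \gamma_q(k)=\frac{\ee\bigl(1/8+q\theta k-q\Omega(k)\bigr)}{\sqrt{\eps k}}
 \qquad\text{for } s<k<se^\eps,
\]
and let $\gamma_q(k)=0$ for all other integers $k$.

\begin{lem}\label{approx}
Uniformly in $q\ge1$, we have $\|\widehat G_q-\gamma_q\|_{\ell^2(\Z)}=O(\lambda^{-1/4})$.
\end{lem}

\begin{proof}
Let $d_k$ be the distance from $k$ to the two-point set $\{s,se^\eps\}$. We claim that
\begin{equation}\label{point}
 |\widehat G_q(k)-\gamma_q(k)|=O\bigl(\min\{\lambda^{-1/2},\,d_k^{-1}\}\bigr).
\end{equation}
The phase $\varphi$ in \eqref{coef} has $\varphi'(x)=se^{\eps x/q}-k$ and $\varphi''\ge\lambda/q$. Since $|\gamma_q|\le\lambda^{-1/2}$, Lemma~\ref{tests} gives the first bound for all $k$. It also gives the second bound for $k\notin(s,se^\eps)$.

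For $s<k<se^\eps$, substitute $se^{\eps x/q}=ke^w$ in \eqref{coef}:
\[
 \widehat G_q(k)=\frac{\sqrt q}{\eps}\,\ee\bigl(q\theta k-q\Omega(k)\bigr)
 \int_{-u}^{v}\ee\Bigl(\frac{qk}{\eps}(e^w-1-w)\Bigr)\,dw,
\]
where $u=\ln(k/s)$ and $v=\ln(se^\eps/k)$ lie in $(0,\eps)$. By Lemma~\ref{fresnel},
\[
 \widehat G_q(k)=\gamma_q(k)+\frac1{\sqrt q}\,O\Bigl(\frac1{ku}+\frac1{kv}\Bigr).
\]
The inequality $\ln x\ge1-1/x$ gives $ku\ge k-s$ and $kv\ge e^{-\eps}(se^\eps-k)$. This proves \eqref{point}.

Now square \eqref{point} and sum. There are $O(\sqrt\lambda)$ integers with $d_k\le\sqrt\lambda$, each contributing $O(1/\lambda)$. The sum of $d_k^{-2}$ over the others is $O(\lambda^{-1/2})$.
\end{proof}

\begin{lem}\label{local}
Let $P$ be the sum \eqref{P}, and let $m\tau\ge1$. Suppose that $\|(q+1)\Omega(k)\|_\Z\le\eta$ for all integers $k$ between $m\tau/\eps$ and $m\tau e^\eps/\eps$. Then on $J=[\tau,\tau e^{\eps/q}]$,
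\[
 \frac1{|J|}\int_J\bigl(|P(t)|-1\bigr)^2dt=O\bigl((m\tau)^{-1/2}+\eta^2\bigr).
\]
\end{lem}

\begin{proof}
Take $s=m\tau/\eps$, so that $\lambda=m\tau$, and put $\beta=(q+1)\theta$. The function $U(x)=i\,\overline{G_1(-x-\beta)}$ has modulus $1$. Directly from the definitions,
\begin{align*}
 \widehat U(k)&=i\,\ee(\beta k)\,\overline{\widehat G_1(k)}
   &&(k\in\Z),\\
 \gamma_q(k)&=i\,\ee(\beta k)\,\overline{\gamma_1(k)}\;\ee\bigl(-(q+1)\Omega(k)\bigr)
   &&(s<k<se^\eps).
\end{align*}
The last factor is within $2\pi\eta$ of $1$. Parseval's identity therefore gives
\[
 \|G_q-U\|_{L^2[0,1]}\le
 \|\widehat G_q-\gamma_q\|_{\ell^2}+2\pi\eta\|\gamma_1\|_{\ell^2}
 +\|\gamma_1-\widehat G_1\|_{\ell^2}.
\]
By Lemma~\ref{approx} and $\|\widehat G_1\|_{\ell^2}=1$, the right side is $O(\lambda^{-1/4}+\eta)$. As $|U|=1$, the same bound holds for the norm of $|G_q|-1$. Finally use \eqref{GP}: for $t=\tau e^{\eps x/q}$ we have $dt/dx=\eps t/q\le e^E|J|$.
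\end{proof}

Given $0<a<b$, call \emph{cells} those intervals $[ae^{j\eps/q},ae^{(j+1)\eps/q}]$, $j=0,1,\dots$, whose left end lies in $[a,b]$. They have disjoint interiors, cover $[a,b]$, and lie in $[a,be^\eps]$.

\begin{proof}[Proof of Theorem~\ref{flat}]
Take $E=\eps$ and $m\ge1/a$. By Dirichlet's theorem on simultaneous approximation, infinitely many $q$ satisfy $\|(q+1)\Omega(k)\|_\Z\le m^{-1/4}$ for all of the finitely many integers $k\in[ma/\eps,\,mbe^\eps/\eps]$. For such $q$, summing Lemma~\ref{local} over the cells gives
\[
 \int_a^b(|P|-1)^2\,dt\le C(a,b,\eps)\,m^{-1/2}.
\]
The $L^1$ bound follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Convergence of the Riesz products}

\subsection{Preliminary lemmas}

Consider an exponential staircase flow, and a bounded level function $f$ of order $n_0$ with $\|f\|_2=1$. For $n\ge n_0$ put
\[
 F_n(t)=\sqrt{\rho_n}\int_0^{h_n}f_n(x)\,\ee(-tx)\,dx.
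\]
This is an entire function. By Plancherel's theorem on $\R$,
\begin{equation}\label{planch}
 \|F_n\|_2=1,\qquad \|F_n'\|_2\le2\pi h_n.
\end{equation}

\begin{lem}\label{riesz}
We have $|F_{n+1}|=|F_n|\,|P_n|$ on $\R$, and $|F_n|^2dt\to\sigma_f$ weakly.
\end{lem}

\begin{proof}
The first claim follows from $f_{n+1}(x)=\sum_y f_n(x-p_{n,y})$. Next,
\[
 \int_\R\ee(rt)|F_n(t)|^2dt=\rho_n\int_\R f_n(x+r)\overline{f_n(x)}\,dx.
\]
This differs from $\langle f\circ T^r,f\rangle$ by at most $\rho_n|r|\,\|f\|_\infty^2$, which bounds the contribution of the points that cross the roof or the base of the tower in time $r$. Since $\rho_n\le1/h_n\to0$, L\'evy's continuity theorem applies.
\end{proof}

The following inequality is Gallagher's device from the large sieve \cite{G}.

\begin{lem}\label{sieve}
For any family of intervals $J$ with disjoint interiors and lengths at most $\ell$,
\[
 \sum_J|J|\max_J|F_n|^2\le1+4\pi\ell h_n.
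\]
\end{lem}

\begin{proof}
The maximum of $|F_n|^2$ on $J$ is at most its mean plus its variation. So $|J|\max_J|F_n|^2\le\int_J|F_n|^2+2\ell\int_J|F_nF_n'|$. Sum over $J$, and use the Cauchy--Schwarz inequality and \eqref{planch}.
\end{proof}

\subsection{The spectral type}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{growth}, $m_n\to\infty$. For large $n$ we then have $1\le m_n^2\le h_n\le q_n$ and $\eps_n=m_n/h_n\le1/m_n$. Hence, with $\delta_n=m_n^{-1/4}+\eps_n$,
\begin{equation}\label{used}
 \sum_n\delta_n<\infty,\qquad m_n\le q_n\ \text{ for large } n.
\end{equation}

Let $f$ be as above and fix $0<a<b$. For large $n$ we have $\eps_n\le1$, $m_na\ge1$ and $[a,b]\subset[m_n^{-\alpha},m_n^\alpha]$. By \eqref{arith}, Lemma~\ref{local} then applies, with $E=1$ and $\eta=\eps_n$, to every cell $J$ formed with $\eps_n$ and $q_n$:
\begin{equation}\label{cell}
 \int_J(|P_n|-1)^2dt\le C\delta_n^2\,|J|,\qquad C=C(a).
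\end{equation}
The cells have length at most $\ell=2b\eps_n/q_n$, and $\ell h_n=2bm_n/q_n\le2b$. Lemmas~\ref{riesz} and \ref{sieve} give
\begin{align*}
 \int_a^b\bigl(|F_{n+1}|-|F_n|\bigr)^2dt
 &=\int_a^b|F_n|^2(|P_n|-1)^2dt\\
 &\le C\delta_n^2\sum_J|J|\max_J|F_n|^2\le C(1+8\pi b)\,\delta_n^2.
\end{align*}
Since $\sum\delta_n<\infty$, the sequence $|F_n|$ converges in $L^2[a,b]$. The same holds on $[-b,-a]$, using the cells $-J$, because $|P_n|$ is even. Let $\Phi$ be the limit function on $\R\setminus\{0\}$. Then $|F_n|^2\to\Phi^2$ in $L^1$ on each of these segments. By Lemma~\ref{riesz},
\[
 \sigma_f=\Phi^2\,dt\quad\text{on }\R\setminus\{0\}.
\]

Summing \eqref{cell} over the cells also shows that $\sum_n\int_a^b\bigl||P_n|-1\bigr|\,dt<\infty$. So $\sum_n\bigl||P_n|-1\bigr|<\infty$ almost everywhere on $\R$. The nonzero entire functions $F_{n_0}$ and $P_n$ have only countably many zeros. Therefore
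\[
 \Phi=|F_{n_0}|\prod_{n\ge n_0}|P_n|>0\quad\text{almost everywhere}.
\]

Put $f^\circ=f-\int f\,d\mu$. Its spectral measure agrees with $\sigma_f$ away from $0$, and has no atom at $0$ by ergodicity. Thus $\sigma_{f^\circ}=\Phi^2dt$ is equivalent to Lebesgue measure. The multiples of such functions $f^\circ$ are dense in $L^2_0(X)$, and the vectors with absolutely continuous spectral measure form a closed subspace. The theorem follows.
\end{proof}

\begin{rem}
The growth conditions \eqref{growth} were used only through the weaker conditions \eqref{used}.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{exist}]
Take $\alpha=1/8$, $m_n=2^n$ and $h_1=8$. Given $h_n\ge8^n$, put $\eps_n=m_n/h_n$. The range of $k$ in \eqref{arith} is finite and does not depend on $q_n$, so Dirichlet's theorem provides $q_n\ge h_n^{9/8}$ satisfying \eqref{arith}. Then $h_{n+1}\ge q_nh_n\ge8^{n+1}$, and the induction continues. Since $2^n\le(8^n)^{3/8}$, conditions \eqref{growth} hold, and Theorem~\ref{main} applies.

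Simplicity of the spectrum is classical for rank one flows, and in our case can be checked as follows. Fix $f$ as above, let $g$ be any bounded level function, and let $n$ be a common order. Along an orbit, $f$ and $g$ are sums of translates of $f_n$ and $g_n$ by the same times. As convolution is commutative,
\[
 \int f_n(r)\,g^\circ\circ T^{-r}\,dr=\int g_n(r)\,f^\circ\circ T^{-r}\,dr .
\]
Let $\psi$ be the component of $g^\circ$ orthogonal to all translates of $f^\circ$. The identity gives $\int f_n(r)\,\psi\circ T^{-r}dr=0$, that is, $\int|F_n|^2d\sigma_\psi=0$. But $\sigma_\psi$ is absolutely continuous and $F_n\ne0$ almost everywhere, so $\psi=0$. Hence the translates of $f^\circ$ span a dense subspace of $L^2_0(X)$.
\end{proof}

\end{document}
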